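\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\def\O{\mathcal{O}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\BC{\mathcal{BC}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Alg{\mathrm{Alg}}
\def\dist{\mathrm{dist}}
\def\lra{\longrightarrow}
\def\ov{\overline}
\def\pr{\noindent{\it Proof}: }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remk}[thm]{Remark}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}

\title{Almost $C_p$-representations and vector bundles without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

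\noindent Abstract: {\it Let $K$ be a finite extension of $\Q_p$. Fontaine proved that the effective coherent sheaves on the Fargues--Fontaine curve with a continuous action of $G_K$ embed fully faithfully, through their global sections, in the Banach representations of $G_K$. We show that full faithfulness survives the removal of every continuity hypothesis, on the actions as well as on the maps. When $0$ is not a slope, $\Q_p$-linearity can be removed too. For instance, an additive map $C_p\to C_p$ which commutes with $G_K$ is the multiplication by an element of $K$.

The proof goes through a quantitative form of Fontaine's theorem. A linear map between almost $C_p$-representations which nearly commutes with an open subgroup of $G_K$ is near a morphism of Banach--Colmez spaces, and the implied constant does not depend on the subgroup.}

\section{Introduction}

\subsection{} Let $p$ be a prime, $K\subset\ov\Q_p$ a finite extension of $\Q_p$, $G_K={\rm Gal}(\ov\Q_p/K)$, and $C=C_p$ the completion of $\ov\Q_p$. The group $G_K$ acts on the Fargues--Fontaine curve $X$ attached to $C$ (\cite{FF}). It fixes one closed point $\infty$, with completed local ring $B^+_{dR}$, and all other closed points have infinite orbits. A coherent sheaf on $X$ is {\it effective} if its Harder--Narasimhan slopes are $\geq0$, torsion sheaves having slope $+\infty$.

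A Banach representation $V$ of $G_K$ is an {\it almost $C_p$-representation} if $V/U_+\simeq C^d/U_-$ for some $d$ and some finite dimensional subrepresentations $U_+$ and $U_-$. With continuous equivariant linear maps as morphisms, these form an abelian category $\cC(G_K)$ (\cite{Fo03}). Let $\cM(G_K)$ be the category of coherent sheaves on $X$ with a continuous semi-linear action of $G_K$. The main theorem of Fontaine's paper \cite{Fo20} says that $\cF\mapsto\cF(X)$ is an equivalence between the effective objects of $\cM(G_K)$ and those objects of $\cC(G_K)$ which embed in a $B^+_{dR}$-representation of finite length.

In this statement the actions and the maps are continuous, and the maps commute exactly with the whole of $G_K$. We ask how much of this is needed for a map between spaces of sections to come from the curve.

\subsection{}\label{results} It is convenient to treat $H^0$ and $H^1$ together. Let $\BC$ be the full subcategory of the derived category of coherent sheaves on $X$ formed by the objects
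$$\cK\simeq\cE[1]\oplus\cF\ ,\qquad\text{$\cE$ with slopes $<0$,\quad $\cF$ effective.}$$
It is abelian, and Le Bras \cite{LB} identified it with the category of Banach--Colmez spaces. The {\it slopes} of $\cK$ are those of $\cE$ and $\cF$. The functor
$$\Gamma(\cK)=\mathbb H^0(X,\cK)\simeq H^1(X,\cE)\oplus H^0(X,\cF)$$
from $\BC$ to $\Q_p$-vector spaces is exact and faithful.

By an {\it abstract action} of $G_K$ on $\cK$ we mean a family of isomorphisms $g^*\cK\simeq\cK$, for $g\in G_K$, subject only to the cocycle condition. It makes $\Gamma(\cK)$ a module over the group ring $\Q_p[G_K]$. Such an action need not be continuous: for example, a discontinuous homomorphism $G_K\to\Q_p$ defines one on $\O_X^2$. Our main result is:

\begin{thA} Let $\cK$ and $\cK'$ be objects of $\BC$ with abstract actions of $G_K$, and let $f:\Gamma(\cK)\to\Gamma(\cK')$ be an additive $G_K$-equivariant map. Assume that $f$ is $\Q_p$-linear, or that $0$ is not a slope of $\cK$. Then $f$ is induced by a unique $G_K$-equivariant morphism $\cK\to\cK'$.

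In particular, $\cF\mapsto\cF(X)$ is a fully faithful functor from effective coherent sheaves with an abstract action of $G_K$ to $\Q_p[G_K]$-modules. On sheaves with slopes $>0$, it is fully faithful as a functor to $\Z[G_K]$-modules.
\end{thA}

The case $\cK=\cK'=\O_X$ shows that linearity cannot be dropped in general. The theorem also gives a definition of Fontaine's category in which no continuity condition occurs: $\cC(G_K)$ is the category of those $\Q_p[G_K]$-modules which are kernels of homomorphisms $C^d/U\to C^e/U'$, with $U$ and $U'$ finite dimensional (cor.~\ref{kernels}).\\

By \cite{Fo20}, each $V\in\cC(G_K)$ is canonically of the form $\Gamma(\cK_V)$ with $\cK_V\in\BC$. We call a map $V\to V'$ {\it algebraic} if it is induced by a morphism $\cK_V\to\cK_{V'}$, which is not required to be equivariant. If $V=\cF(X)$ and $V'=\cG(X)$ with $\cF$ and $\cG$ effective, these are the maps induced by the $\O_X$-linear maps $\cF\to\cG$. The second result is quantitative.

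\begin{thB} Let $V,V'\in\cC(G_K)$, equipped with $G_K$-invariant norms. There is a constant $c$ with the following property. Let $S\subset G_K$ be a subset which topologically generates an open subgroup, and let $f:V\to V'$ be a $\Q_p$-linear map such that
$$\delta=\sup_{g\in S}\Vert gf-fg\Vert<\infty\ .$$
Then $f$ is continuous, and there is an algebraic map $u:V\to V'$ with $\Vert f-u\Vert\leq c\,\delta$. If $S$ topologically generates $G_K$, then $u$ can be chosen $G_K$-equivariant.

If $0$ is not a slope of $\cK_V$, it is enough to assume that $f$ is additive.
\end{thB}

The full faithfulness in Fontaine's theorem is the case where $f$ is continuous, $S=G_K$ and $\delta=0$. Taking $\delta\leq p^{-n}$, we find that it also holds modulo $p^n$, up to bounded torsion (cor.~\ref{modpn}). Since $c$ does not depend on $S$, we also find that
$$f\ \text{ is algebraic}\iff \lim_{g\to1}\Vert gf-fg\Vert=0$$
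(cor.~\ref{normcont}). Thus the Galois action determines all the morphisms between the underlying sheaves, equivariant or not.

\subsection{Contents}\

In \S2, we state the results of Fontaine on which we build, and we show that the algebraic maps $V\to V'$ form an almost $C_p$-representation for the operator norm.

In \S3, we work modulo $p^n$. Local duality and a counting argument describe the extensions of $\O_C/p^n$ by $\mu_{p^n}$ and the endomorphisms of $\O_C/p^n$, up to a power of $p$ which depends neither on $n$ nor on the field. In \S4, we deduce the inequality of theorem B for continuous maps.

In \S5, we prove automatic continuity. We use two elements $\sigma,\tau$ of the wild inertia group for which the equations $\sigma w-w=x$ and $\tau w-w=y$ can always be solved simultaneously.

In \S6, we show that an abstract action is uniformly close to a continuous one on a subgroup of countable index. The two theorems and their corollaries follow.

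\subsection{A remark on related results and on what is left open}\

Full faithfulness for continuous maps between $B^+_{dR}$-representations of finite length is proved in \cite{Fo03}; see \cite{CN}, \S2, for a discussion which includes other base fields. The work of Le Bras \cite{LB}, Ansch\"utz--Le Bras \cite{ALB} and Colmez--Gilles--Li--Nizio\l\ \cite{CGLN} obtains full faithfulness, also in derived form, by giving $\Gamma(\cK)$ more structure, that of a functor on perfectoid spaces. Theorem A goes in the opposite direction. For $V=\Q_p$ and $V'=C$, theorem B is the classical inequality of Ax \cite{Ax}, with an unspecified constant.

Besides Fontaine's results, we use Tate's estimates and his averaging argument \cite{Ta}, and successive approximations in a formal group as in Coates--Greenberg \cite{CG}. Lemma \ref{hump} is a gliding hump argument, of a kind familiar in the theory of automatic continuity (cf. \cite{Da}).

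We do not describe the essential image of the objects whose action is discontinuous. Also, our results concern $\Hom$ only. Already among Banach representations, there are extensions of $C$ by $C$ which do not belong to $\cC(G_K)$ (cf. the first appendix of \cite{CGLN}).

\subsection{Conventions and notations}\label{conv}\

We write $\O$ for the ring of integers of $C$, $v$ for the valuation of $C$ with $v(p)=1$ and for the corresponding valuation of the tilt $C^\flat$, and $\chi$ for the cyclotomic character. As usual $t=\log[\varepsilon]$ generates $\Z_p(1)\subset B^+_{dR}$, and $B_m=B^+_{dR}/t^m$. A {\it torsion representation} is a $B^+_{dR}$-module of finite length with a continuous semi-linear action of $G_K$. It is a {\it $C$-representation} if it is killed by $t$.

Every Banach representation is equipped with the gauge norm of a $G_K$-stable open bounded lattice. All our statements are insensitive to this choice. We write $\cL(V,V')$ for the space of continuous linear maps, with the operator norm and the action of $G_K$ by conjugation. For $f\in\cL(V,V')$ and $\delta\geq0$, the set of $g$ such that $\Vert gf-fg\Vert\leq\delta$ is a subgroup of $G_K$, by the ultrametric inequality. It is closed, because the condition can be tested on each vector. The {\it oscillation} of $f$ is
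$$\omega(f)=\inf_{L}\ \sup_{g\in G_L}\Vert gf-fg\Vert\ ,$$
where $L$ runs through the finite extensions of $K$. It is an ultrametric semi-norm, bounded by $\Vert f\Vert$.

\section{Algebraic maps}

\subsection{Fontaine's results}\

We use the following facts from \cite{Fo20}, quoted with the numbering of the arXiv version.

\begin{itemize}
\item[(F1)] (\S2.5 and \S5.2.) The category $\cC(G_K)$ is abelian, its morphisms are strict, and exactness can be tested on the underlying vector spaces. Decreasing sequences of subobjects are stationary. A Banach representation $V$ lies in $\cC(G_K)$ as soon as $V/U_+\simeq W/U_-$, with $W$ a torsion representation and $U_\pm$ finite dimensional. In particular $\cC(G_K)$ is stable under tensor product with a finite dimensional representation.

\item[(F2)] (\S5 and \S6.) The functor $\mathbb H^0(X,-)$ is an equivalence onto $\cC(G_K)$ from the category of those objects of $D^b(\cM(G_K))$ whose underlying complex is in $\BC$. Forgetting the action gives an exact functor $V\mapsto\cK_V$ from $\cC(G_K)$ to $\BC$, with $\Gamma(\cK_V)=V$. The object $\cK_V$ is a sheaf if and only if $V$ embeds in a torsion representation; such $V$ are called {\it effective}, and they are stable under extensions. The $V$ with $\cK_V=\cE[1]$ are called {\it co-effective}, and they are stable under quotients.
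\end{itemize}

Let $\Alg(V,V')\simeq\Hom_{\BC}(\cK_V,\cK_{V'})$ be the space of algebraic maps. It does not change when $K$ is replaced by a finite extension. The following maps are algebraic: the morphisms of $\cC(G_K)$, the $B^+_{dR}$-linear maps between torsion representations, and the linear maps whose source $U$ is finite dimensional (since $\cK_U=\O_X\otimes U$). As $\Gamma$ is exact and faithful, an algebraic map which kills a subobject induces an algebraic map on the quotient. Likewise an algebraic map with values in a subobject is algebraic as a map to that subobject.

\subsection{Some embeddings}

\begin{lemma}\label{embed} Let $V\in\cC(G_K)$.

i) We have $V=V_1/U_1$, where $U_1$ is finite dimensional and $V_1\in\cC(G_K)$ is an extension of some $C^d$ by a finite dimensional representation. The space $V$ is separable, and the union of its finite dimensional subobjects is dense.

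ii) $V$ embeds in some $C^e/U$, with $U$ a finite dimensional subobject of $C^e$.

iii) $V$ embeds in a co-effective object.
\end{lemma}

\pr i) If $V/U_+\simeq C^d/U_-$, take $V_1=V\times_{C^d/U_-}C^d$. For $L/K$ finite Galois, the inverse image of $L^d$ in $V_1$ is a finite dimensional subobject. There are countably many of these, and their union is dense because $V_1\to C^d$ is open.

The targets in (ii) and (iii) are stable under quotients by finite dimensional subobjects, and $V_1$ is effective. So, for the rest of the proof, we may assume that $V=W$ is a torsion representation.

ii) Write $W/U_+\simeq C^d/U_-$. Since $\ov\Q_p\subset B^+_{dR}$, the space $W$ is a $\ov\Q_p$-vector space. The set of $w$ with $\ov\Q_pw\subset U_+$ is $0$, as $U_+$ is finite dimensional. For the same reason, there is a finite Galois extension $L/K$ such that $Lw\subset U_+$ implies $w=0$. Then $w\mapsto(a\mapsto aw)$ embeds $W$ in $\Hom_{\Q_p}(L,W/U_+)$. This is the quotient of $\Hom_{\Q_p}(L,C^d)$ by a finite dimensional subobject, and $\Hom_{\Q_p}(L,C^d)\simeq C^{d[L:\Q_p]}$ by Hilbert's theorem 90.

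iii) The $B^+_{dR}$-submodules of $W(-1)$ are closed. So, by (i), some finite dimensional subobject $U$ generates $W(-1)$ over $B^+_{dR}$. This gives an epimorphism $\O_X(-\infty)\otimes U\to\cK_W$ in $\cM(G_K)$, where $\O_X(-\infty)$ is the ideal sheaf of $\infty$. The source has slope $-1$. Hence the kernel $\cE$ has slopes $<0$, and $W\to H^1(X,\cE)$ is injective. \qed

\subsection{The representation $\Alg(V,V')$}

\begin{lemma}\label{closed} Let $Y,V,V'\in\cC(G_K)$ and let $\phi:Y\to\cL(V,V')$ be linear, continuous and equivariant. Then $\ker\phi$ is a subobject of $Y$, and there is $c$ such that $\dist(y,\ker\phi)\leq c\Vert\phi(y)\Vert$ for all $y\in Y$.
\end{lemma}

\pr For each finite dimensional subobject $U$ of $V$, restriction gives a morphism $\phi_U:Y\to U^*\otimes V'$ of $\cC(G_K)$. By (F1), the filtered family of the $\ker\phi_U$ has a least element. It equals $\ker\phi$ by lemma \ref{embed}(i). The inequality follows from the strictness of the corresponding $\phi_U$. \qed

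\begin{prop}\label{alg} Let $V,V'\in\cC(G_K)$. Algebraic maps $V\to V'$ are continuous, and $\Alg(V,V')$, with the operator norm and the action by conjugation, is an object of $\cC(G_K)$. In particular it is a separable closed subspace of $\cL(V,V')$ on which $\omega$ vanishes.
\end{prop}

\pr Assume first that $V=\cF(X)$ is effective and $V'=H^1(X,\cE)$ is co-effective, so that $\Alg(V,V')=\Ext^1_{\O_X}(\cF,\cE)$. For $m$ large, the map
$$\Ext^1_{\O_X}(\cF,\cE)\lra\Ext^1_{\O_X}(\cF,\cE(m\infty))$$
is zero. Indeed, $\cF$ is the direct sum of a vector bundle and of a torsion sheaf supported at $\infty$. For the first summand the target vanishes, and for the second the map is identified with the multiplication by $t^m$. Put $\cT=\cE(m\infty)/\cE$. Then $\Alg(V,V')$ is the cokernel $Y$ of
$$\Hom_{\O_X}(\cF,\cE(m\infty))\lra\Hom_{\O_X}(\cF,\cT)\ .$$
This map is obtained by taking global sections of a morphism of $\cM(G_K)$, so $Y\in\cC(G_K)$.

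Let $W$ be the completed stalk of $\cF$ at $\infty$, taken modulo $t^m$. An element $u$ of $\Hom_{\O_X}(\cF,\cT)=\Hom_{B^+_{dR}}(W,\cT(X))$ induces the map
$$V\lra W\overset{u}{\lra}\cT(X)\lra V'\ ,$$
in which the outer arrows are fixed morphisms of $\cC(G_K)$. So we get a continuous equivariant injection $Y\to\cL(V,V')$. By lemma \ref{closed}, it is a homeomorphism onto its image.

In general, lemma \ref{embed} gives $V=V_1/U_1$ and $V'\subset V''$, with $V_1$ effective and $V''$ co-effective. Then $\Alg(V,V')$ is the intersection of the kernels of the maps from $\Alg(V_1,V'')$ to $\cL(U_1,V'')$ and to $\cL(V_1,V''/V')$. It is a subobject by lemma \ref{closed}. \qed

\section{Maps and extensions modulo $p^n$}

We fix $n\geq1$. If $L$ is a finite extension of $K$, we write $\Ext^i_L$ for the Ext groups in the category of discrete $(\Z/p^n)[G_L]$-modules. For $\xi\in\Ext^1_L(M,M')$ and $x\in M^{G_L}$, we write $\xi(x)\in H^1(G_L,M')$ for the image of $x$ under the connecting map. Note that $\O/p^n$ is the union of the $\O_L/p^n$.

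\subsection{Tate's estimates}\

Let $H_L$ be the kernel of $\chi$ on $G_L$, and $L_\infty=C^{H_L}$. We need the following results of Tate (\cite{Ta}, \S3; for the constants, see \cite{BC}, prop.~4.1.1).

\begin{itemize}
\item[(T1)] For every open subgroup $H'$ of $H_L$, there is an element of $\O^{H'}$ whose trace to $L_\infty$ is $p$.
\item[(T2)] Let $F/K$ be finite. For all large $N$, the field $L=F(\mu_{p^N})$ has the following properties. First, $\chi(G_L)=1+p^N\Z_p$. Next, there is an $L$-linear $G_L$-equivariant projection $R:L_\infty\to L$ with $v(Rx)\geq v(x)-1$. Finally, if $\chi(\gamma)=1+p^N$, then $\gamma-1$ is bijective on $\ker R$, and its inverse lowers valuations by at most $2$.
\end{itemize}

We say that $L$ is {\it good} if it has the properties listed in (T2), with $N\geq\max(n,2)$. Every finite extension of $K$ is contained in a good one. If $L$ is good, then $\psi=(\chi-1)/p^N$ defines a homomorphism $G_L\to\Z/p^n$ with $\psi(\gamma)=1$.

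\begin{lemma}\label{tate} If $L$ is good, the map $\O_L/p^n\to H^1(G_L,\O/p^n)$, $a\mapsto a\psi$, has kernel killed by $p^2$ and cokernel killed by $p^5$.
\end{lemma}

\pr Averaging with the elements given by (T1) shows that $p$ kills $H^1(H_L,\O/p^n)$ and the cokernel of $\O_{L_\infty}\to(\O/p^n)^{H_L}$. Hence, if $z\in H^1(G_L,\O/p^n)$, then $p^2z$ is represented by a cocycle on the procyclic group $G_L/H_L$ whose value at $\gamma$ is the class of some $x\in\O_{L_\infty}$. By (T2), $x=Rx+(\gamma-1)y$ with $y\in L_\infty$, $v(Rx)\geq-1$ and $v(y)\geq-3$. Therefore $p^5z=p^3R(x)\psi$.

Let $a\in\O_L$ be such that $a\psi$ is the coboundary of $y\in\O/p^n$. Then $y$ is fixed by $H_L$, so $pa\equiv(\gamma-1)x$ modulo $p^n$ for some $x\in\O_{L_\infty}$. Applying $R$, we get $v(pa)\geq n-1$. \qed

\subsection{The Kummer extension}\

Let $Q=(B^+_{cris})^{\varphi=p}$. It sits in the exact sequence
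$$0\lra\Q_p(1)\lra Q\overset{\theta}{\lra}C\lra0\ .$$
Recall that $Q$ is the group of sequences $(u_i)_{i\geq0}$ of principal units of $C$ with $u_{i+1}^p=u_i$, and that $\theta((u_i))=\log u_0$. The condition $u_0\in1+p^2\O$ defines a lattice of $Q$ which, through $p^{-2}\theta$, is an extension of $\O$ by $\Z_p(1)$. Its reduction modulo $p^n$ defines a class
$$\kappa\in E_L:=\Ext^1_L(\O/p^n,\mu_{p^n})\ .$$
For $x\in\O_L$, the element $\kappa(x)\in H^1(G_L,\mu_{p^n})$ is the Kummer class of $\exp(p^2x)$. We set
$$Z_L=\{x\in\O_L/p^n\mid\kappa(x)=0\}\ .$$

\begin{lemma}\label{count} Let $D=[L:\Q_p]$.

i) The group $Z_L$ has at most $p^{2D}$ elements.

ii) An ideal of $\O_L/p^n$ with at most $p^{jD}$ elements is killed by $p^j$.
\end{lemma}

\pr i) If $x\in\O_L$ and $\kappa(x)=0$, then $\exp(p^2x)=u^{p^n}$ with $u\in\O_L^\times$, so $x=p^{n-2}\log u$. The class of this element modulo $p^n\O_L$ depends only on the class of $u$ modulo $p^2$.

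ii) Such an ideal has length at most $je$, where $e$ is the ramification index of $L/\Q_p$. \qed\\

We let $\O_L$ act on $E_L$ through its action on $\O/p^n$.

\begin{prop}\label{kummer} If $L$ is good, then $p^{12}E_L\subset\O_L\kappa$.
\end{prop}

\pr Write $\O/p^n$ as an increasing union of finite $G_L$-submodules $M_i$. An extension which splits over each $M_i$ is split, because the splittings over the $M_i$ form an inverse system of nonempty finite sets. As $\mu_{p^n}$ is an injective $\Z/p^n$-module, local duality gives
$$\Ext^1_L(M_i,\mu_{p^n})=H^1(G_L,\Hom(M_i,\mu_{p^n}))=H^1(G_L,M_i)^\vee\ ,$$
where $\vee$ denotes the Pontryagin dual. So $E_L$ embeds in $H^1(G_L,\O/p^n)^\vee$, and this embedding is $\O_L$-linear by functoriality. Since $(\O_L/p^n)^\vee\simeq\O_L/p^n$, lemma \ref{tate} gives an $\O_L$-linear map
$$r:E_L\lra\O_L/p^n$$
whose kernel is killed by $p^5$.

Let $\mathfrak a\subset\O_L/p^n$ be the annihilator of $r(\kappa)$. Then $p^5\mathfrak a\kappa=0$, and evaluation at $1$ gives $p^5\mathfrak a\subset Z_L$. By lemma \ref{count}, $p^7\mathfrak a=0$. Now the annihilator of $\mathfrak a$ is the ideal generated by $r(\kappa)$, so this ideal contains $p^7$. For $\xi\in E_L$ we can therefore write $p^7r(\xi)=ar(\kappa)$ with $a\in\O_L$, and then $p^{12}\xi=p^5a\kappa$. \qed

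\begin{cor}\label{endo} Let $f$ be an additive endomorphism of $\O/p^n$ which commutes with an open subgroup of $G_K$. Then $p^{16}(f(x)-xf(1))=0$ for all $x\in\O/p^n$.
\end{cor}

\pr Subtracting the multiplication by $f(1)$, we may assume that $f(1)=0$. Fix $x$. Choose a good $L$ such that $f$ commutes with $G_L$ and such that $x$ and $f(x)$ lie in $\O_L/p^n$.

Let $a\in\O_L$. By proposition \ref{kummer}, the pull-back of $\kappa$ along the endomorphism $y\mapsto p^{12}af(y)$ is equal to $b\kappa$ for some $b\in\O_L/p^n$. Evaluating at $1$ and at $x$, we get
$$b\in Z_L\quad\text{and}\quad p^{12}af(x)-bx\in Z_L\ .$$
As $a$ is arbitrary, the ideal generated by $p^{12}f(x)$ is contained in $Z_L+xZ_L$, which has at most $p^{4D}$ elements. By lemma \ref{count}, this ideal is killed by $p^4$. \qed

\subsection{The extension $B_2$}\

Let $A=W(\O_{C^\flat})/(\ker\theta)^2$. It is a lattice of $B_2$, and an extension of $\O$ by an invertible $\O$-module $I$ such that $pI\subset\O t\subset I$. In $A$ we have $t=[\varepsilon]-1$.

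\begin{prop}\label{btwo} Let $b\in\O/p^n$. Assume that the multiplication by $b$ lifts to an additive map $s:\O/p^n\to A/p^n$ which commutes with an open subgroup of $G_K$. Then $p^3b=0$.
\end{prop}

\pr Choose a good $L$ such that $s$ commutes with $G_L$ and $b\in\O_L/p^n$. With $N$ as in (T2), the root of unity $\zeta=\theta([\varepsilon^{1/p^N}])$ lies in $L$. The element $y=s(1)[\varepsilon^{1/p^N}]-s(\zeta)$ lies in $I/p^n$. For $g\in G_L$,
$$gy-y=s(1)[\varepsilon^{1/p^N}]\big([\varepsilon]^{(\chi(g)-1)/p^N}-1\big)=b\zeta\psi(g)t\ .$$
The map $I\to\O$, $x\mapsto px/t$, is $G_L$-equivariant modulo $p^n$. So $pb\zeta\psi$ is a coboundary in $\O/p^n$, and lemma \ref{tate} applies. \qed

\section{Approximation of continuous maps}

The aim of this section is to prove:

\begin{thm}\label{approx} For $V,V'\in\cC(G_K)$, there is $c$ such that
$$\dist(f,\Alg(V,V'))\leq c\,\omega(f)\qquad\text{for all }f\in\cL(V,V')\ .$$
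\end{thm}

\subsection{The functors $h^0$ and $h^1$}\

Consider the category of sequences $(M_n)_{n\geq1}$ of abelian groups. Let $\cS$ be its quotient by the Serre subcategory of the sequences killed by a power of $p$ independent of $n$. For a Banach representation $V$ with unit ball $T$, and $i=0,1$, we set
$$h^i(V)=\Big(\varinjlim_L\Ext^i_L(\O/p^n,T/p^n)\Big)_{n\geq1}\in\cS\ .$$
As $p$ is invertible in $\cS$, this does not depend on $T$. A short exact sequence $0\to V'\to V\to V''\to0$ gives a short exact sequence of lattices, which remains exact modulo $p^n$. Hence it gives an exact sequence
$$0\lra h^0(V')\lra h^0(V)\lra h^0(V'')\lra h^1(V')\lra h^1(V)\ .$$
A map of norm $\leq1$ and of oscillation $0$ commutes modulo $p^n$ with an open subgroup, for each $n$. So the $h^i$ and the connecting maps are functorial for all maps of oscillation $0$, and in particular for algebraic maps. The results of \S3 now read as follows.

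\begin{prop}\label{hi} i) Let $W$ be a $C$-representation and $T$ a stable free $\O$-lattice of $W$. The map $(T/p^n)_n\to h^0(W)$, $w\mapsto(x\mapsto xw)$, is an isomorphism in $\cS$.

ii) For $U$ finite dimensional, the connecting map $\partial_Q:h^0(C(-1)\otimes U)\to h^1(U)$ of the extension $Q(-1)\otimes U$ is an epimorphism.

iii) The connecting map $\partial_B:h^0(C(-1)^d)\to h^1(C^d)$ of the extension $B_2(-1)^d$ is a monomorphism.
\end{prop}

\pr For each $n$, a small enough open subgroup fixes a basis of $T/p^n$, and acts trivially modulo $p^n$ on $\Z_p(1)$ and on a lattice of $U$. So (i) follows from corollary \ref{endo}, (ii) from proposition \ref{kummer}, and (iii) from (i) and proposition \ref{btwo}. \qed

\subsection{Maps from $C$ to $C^d/U$}

\begin{prop}\label{basic} Theorem \ref{approx} holds for $V=C$ and $V'=C^d/U$, with $U$ finite dimensional.
\end{prop}

\pr Let $m:C(-1)\otimes U\to C(-1)^d$ be the $C$-linear map induced by $U\subset C^d$. Its kernel $W_0$ is a $C$-representation. Choose a $\Q_p$-linear lifting $U\to B_2^d$ of the inclusion, and extend it to a $B_2$-linear map $B_2(-1)\otimes U\to B_2(-1)^d$. Composing with the map induced by $Q\to B_2$, we obtain a commutative diagram of algebraic maps with exact rows
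$$\begin{matrix}
0&\lra&U&\lra&Q(-1)\otimes U&\lra&C(-1)\otimes U&\lra&0\cr
&&\downarrow&&\downarrow&&\ \ \downarrow{\scriptstyle m}\cr
0&\lra&C^d&\lra&B_2(-1)^d&\lra&C(-1)^d&\lra&0\ .
\end{matrix}$$
The middle arrow sends the inverse image of $W_0$ into $C^d$. So it induces an algebraic map $\pi_0:W_0\to V'$.

Consider the exact sequence
$$h^0(C^d)\lra h^0(V')\overset{\partial}{\lra}h^1(U)\overset{j}{\lra}h^1(C^d)\ .$$
By functoriality, $j\partial_Q=\partial_Bh^0(m)$, and the restriction of $\partial_Q$ to $h^0(W_0)=\ker h^0(m)$ is $\partial h^0(\pi_0)$. As $\partial_Q$ is an epimorphism and $\partial_B$ a monomorphism, $\ker j$ is the image of $h^0(W_0)$ under $\partial_Q$. Put $W=C^d\oplus W_0$, and let $\pi:W\to V'$ be the sum of the projection and of $\pi_0$. We conclude that $h^0(\pi)$ is an epimorphism.

Let $T'$ be the unit ball of $V'$. By proposition \ref{hi}(i), there is an integer $k\geq0$ with the following property. For every $n$ and every additive map $\bar f:\O/p^n\to T'/p^n$ commuting with an open subgroup, $p^k\bar f$ is the reduction of a map $\O\to T'$ of the form $x\mapsto\pi(xw)$, with $w\in W$. Such a map is algebraic.

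Now let $f\in\cL(C,V')$, scaled so that $\Vert f\Vert\leq1$. If $\omega(f)<p^{-n}$ with $n\geq1$, the above applies to the reduction of $f$, and gives $\dist(f,\Alg(C,V'))\leq p^{k-n}$. Since this distance is in any case at most $1$, it is at most $p^{k+1}\omega(f)$. \qed

\subsection{D\'evissage}\

\noindent{\it Proof of theorem \ref{approx}}: Say that $(V,V')$ is {\it stable} if the theorem holds for this pair. We use the induced norms on subobjects and quotients.

a) {\it If $(V,V'')$ is stable and $V'$ is a subobject of $V''$, then $(V,V')$ is stable.} Let $f\in\cL(V,V')$ and $\delta>\omega(f)$. There is $u\in\Alg(V,V'')$ with $\Vert f-u\Vert\leq c\delta$. The image of $u$ in $\cL(V,V''/V')$ then has norm at most $c\delta$. By proposition \ref{alg} and lemma \ref{closed}, $u$ is within $c'\delta$ of the kernel of $\Alg(V,V'')\to\cL(V,V''/V')$, with $c'$ independent of $f$ and $\delta$. This kernel is $\Alg(V,V')$.

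b) {\it If $(V_1,V')$ is stable and $U_1$ is a subobject of $V_1$, then $(V_1/U_1,V')$ is stable.} The argument is the same, with the map $\Alg(V_1,V')\to\cL(U_1,V')$.

c) By proposition \ref{basic}, lemma \ref{embed}(ii) and (a), the pair $(C,V')$ is stable for every $V'$. Hence so is $(C^d,V')$.

d) By (a), (b) and lemma \ref{embed}, it remains to treat the case where $\cK_{V'}=\cE[1]$ and $V$ is an extension of $C^d$ by a finite dimensional $U$. Let $f\in\cL(V,V')$. Its restriction to $U$ is algebraic. The obstruction to extending this restriction to an algebraic map $u:V\to V'$ lies in $\Ext^2_{\O_X}(\cK_{C^d},\cE)$, which is $0$. For such a $u$, the map $f-u$ factors through $C^d$, and $\omega(f-u)=\omega(f)$ by proposition \ref{alg}. We conclude by (c). \qed

\section{Automatic continuity}

\subsection{Standard representations}\label{standard}\

Suppose that $K$ contains the unramified extension $\Q_{p^h}$ of degree $h$. Let $\infty_h$ be a point of $X\otimes\Q_{p^h}$ above $\infty$. For $d\in\Z$, let $\cE_{d,h}\in\cM(G_K)$ be the direct image on $X$ of the line bundle attached to the divisor $d\infty_h$. We call a representation {\it standard} if it has the form $V_0\oplus\Q_p^r$, where $V_0$ is a finite direct sum of representations
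$$B_d\ ,\qquad H^0(X,\cE_{d,h})\ ,\qquad H^1(X,\cE_{-d,h})=B_d/\Q_{p^h}\qquad(d,h\geq1).$$
We give $V_0\oplus\Q_p^r$ the maximum of the norms of the two summands.

Every vector bundle on $X$ is a direct sum of bundles $\cE_{d,h}$ (\cite{FF}, th.~8.2.10). Let $\cK\in\BC$ be an object whose torsion is supported at $\infty$. It follows that, after a finite extension of $K$, we have $\cK\simeq\cK_V$ in $\BC$ for a standard $V$. Moreover $r=0$ if $0$ is not a slope of $\cK$.

We shall use the following description (\cite{FF}, \S4.4 and chap.~6). We have $H^0(X,\cE_{1,h})=t_h^{-1}Q_h$, where $Q_h=(B^+_{cris})^{\varphi^h=p}$ and $t_h$ is a Lubin--Tate period, on which $G_K$ acts through a character. As a topological group with an action of $G_K$, the space $Q_h$ is the maximal ideal of $C^\flat$, equipped with a formal group law $\oplus$ over $\mathbb F_p$ for which the multiplication by $p$ is $x\mapsto x^{p^h}$.

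\subsection{Free pairs}\

The wild inertia group $P$ of $K$ is a free pro-$p$ group of infinite rank, and $G_K/P$ is metabelian (\cite{NSW}, \S7.5). A {\it free pair} is a pair $(\sigma,\tau)$ of non-commuting elements of $P\cap[G_K,G_K]$. Closed subgroups of free pro-$p$ groups are free. So a free pair topologically generates a free pro-$p$ group of rank $2$, of which it is a basis.

\begin{lemma}\label{pairs} Every subgroup $\Delta$ of $G_K$ whose closure is open contains a free pair.
\end{lemma}

\pr The second derived subgroup of $\Delta$ lies in $P\cap[G_K,G_K]$. If it were abelian, the closure of $\Delta$ would be solvable. This is impossible, since this closure contains an open subgroup of $P$. \qed

\begin{prop}\label{solve} Let $V_0$ be as in \S\ref{standard}. There is $\lambda\geq1$ such that, for every free pair $(\sigma,\tau)$ and all $x,y\in V_0$, there is $w\in V_0$ with
$$\sigma w-w=x\ ,\qquad\tau w-w=y\ ,\qquad\Vert w\Vert\leq\lambda\max(\Vert x\Vert,\Vert y\Vert)\ .$$
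\end{prop}

\pr Let $\Phi$ be the closed subgroup generated by $\sigma$ and $\tau$.

a) We first solve the equations in the additive group of $C^\flat$. Let $x,y\in C^\flat$ have valuation $\geq s>0$. We claim that there is a solution with $v(w)\geq3s/4$.

Modulo the elements of valuation $\geq s'$, for any $s'>s$, the $\Phi$-module generated by $x$ and $y$ is a finite $p$-group $M$. As $M\rtimes\Phi$ is a pro-$p$ group and $\Phi$ is free, there is a unique continuous cocycle $\Phi\to M$ with values $x$ and $y$ at $\sigma$ and $\tau$. Letting $s'$ grow, we get a continuous cocycle $z:\Phi\to C^\flat$ with $z(\sigma)=x$, $z(\tau)=y$, and all values of valuation $\geq s$.

We now use Tate's averaging. Choose an open normal subgroup $\Phi'$ on which $v(z)\geq3s$. The group $\Phi$ is contained in $H_K$, which is the absolute Galois group of the tilt of $K_\infty$. So $\Phi/\Phi'$ acts faithfully on the perfect field $(C^\flat)^{\Phi'}$, and this field contains an element $a$ of trace $1$. Extracting $p$-th roots, we may assume that $v(a)\geq-s/4$. Put $w_1=-\sum_gg(a)z(g)$, where $g$ runs through a set of representatives of $\Phi/\Phi'$. Then $v(w_1)\geq3s/4$, and the cocycle $g\mapsto z(g)-(gw_1-w_1)$ has values of valuation $\geq2s$. Iterating and summing proves the claim.

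b) Let $x,y\in Q_h$, viewed as elements of $C^\flat$ of valuation $\geq s>0$, and let $w_1$ be the additive solution given by (a). The law $\oplus$ agrees with the addition up to terms of degree $\geq2$. So $x\ominus(\sigma w_1\ominus w_1)$ and $y\ominus(\tau w_1\ominus w_1)$ have valuation $\geq3s/2$. Iterating and summing for $\oplus$, we get a solution $w\in Q_h$ with $v(w)\geq3s/4$. Its multiple by $p$ has valuation $\geq s$. So the proposition holds for $Q_h$, with unit ball $\{v\geq1\}$ and $\lambda=p$.

c) The property to be proved involves only the action of $[G_K,G_K]$, which fixes $t$ and $t_h$. It passes to quotients. It also passes to extensions: solve in the quotient, lift the solution, and correct it by a solution in the subobject. The loss in norms depends only on the extension. So the property holds for $C=Q_1/\Q_p(1)$, for $B_d$ and for $B_d/\Q_{p^h}$. It holds for $H^0(X,\cE_{d,h})$ by induction on $d\geq1$, because $H^0(X,\cE_{d+1,h})$ is an extension of a Tate twist of $C$ by $H^0(X,\cE_{d,h})$. \qed

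\subsection{A criterion of continuity}

\begin{lemma}\label{hump} Let $V,V'$ be $p$-adic Banach spaces and $U$ a closed subspace of $V$. Let $\alpha,\beta\in\cL(V,V)$ and $\alpha',\beta'\in\cL(V',V')$, with $\Vert\alpha'\Vert\leq1$. Assume that
$$V\lra(V/U)^2\ ,\quad w\mapsto(\alpha w,\beta w)$$
is onto. Let $f:V\to V'$ be an additive map such that $f|_U$, $f\alpha-\alpha'f$ and $f\beta-\beta'f$ are continuous. Then $f$ is continuous, hence $\Q_p$-linear.
\end{lemma}

\pr An additive map is $\Q$-linear, so it is continuous if and only if it is bounded on some ball around $0$, and it is then bounded on all bounded sets. By the open mapping theorem, there is $\lambda\geq1$ such that each $z\in(V/U)^2$ has a preimage of norm at most $\lambda\Vert z\Vert$. Suppose that $f$ is not continuous. Choose $x_0,x_1,\ldots\in V$ with $\lambda^k\Vert x_k\Vert\to0$ and $\Vert f(x_k)\Vert\to\infty$.

Fix $k$, and put $w_{n,k}=0$ for $n>k$. For $n=k,k-1,\ldots,0$, choose successively $w_{n,k}$ of norm at most $\lambda^{k-n+1}\Vert x_k\Vert$ such that, modulo $U$,
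$$\alpha w_{n,k}\equiv w_{n+1,k}\ ,\qquad\beta w_{n,k}\equiv\begin{cases}x_k&\text{if }n=k,\\0&\text{if }n<k.\end{cases}$$
The series $w_n=\sum_kw_{n,k}$ converge, and the sequence $(w_n)$ is bounded. Moreover $w_{n+1}-\alpha w_n$ and $x_n-\beta w_n$ are bounded sequences in $U$. By the hypotheses on $f$, the sequences
$$f(w_{n+1})-\alpha'f(w_n)\qquad\text{and}\qquad f(x_n)-\beta'f(w_n)$$
are bounded. Since $\Vert\alpha'\Vert\leq1$, the first bound and the ultrametric inequality show that $(f(w_n))$ is bounded. The second then shows that $(f(x_n))$ is bounded, a contradiction. \qed

\begin{prop}\label{auto} Let $V=V_0\oplus\Q_p^r$ be standard, $\lambda$ as in proposition \ref{solve}, $V'$ a $p$-adic Banach space, and $\Delta$ a subgroup of $G_K$ whose closure is open. For $g\in\Delta$, suppose given $\rho(g)\in\cL(V,V)$ and $\rho'(g)\in\cL(V',V')$ with
$$\Vert\rho(g)-g\Vert<1/\lambda\ ,\qquad\Vert\rho'(g)\Vert\leq1\ .$$
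Let $f:V\to V'$ be an additive map which is linear on $\Q_p^r$, and such that $\rho'(g)f-f\rho(g)$ is continuous for each $g\in\Delta$. Then $f\in\cL(V,V')$.
\end{prop}

\pr Take a free pair $(\sigma,\tau)$ in $\Delta$. Put $U=\Q_p^r$, $\alpha=\rho(\sigma)-1$ and $\beta=\rho(\tau)-1$, and define $\alpha'$ and $\beta'$ in the same way from $\rho'$. The map $(\alpha,\beta):V\to(V/U)^2=V_0^2$ differs from $(\sigma-1,\tau-1)$ by an operator of norm $<1/\lambda$. By proposition \ref{solve} and successive approximations, it is onto. So lemma \ref{hump} applies. \qed

\section{The main results}

\subsection{Proof of theorem A}\

As $\Gamma$ is faithful, there is at most one morphism $\cK\to\cK'$ inducing $f$, and it is necessarily equivariant. To prove its existence, we may replace $K$ by a finite extension.

The supports of the torsion of $\cK$ and $\cK'$ are finite and stable under $G_K$, hence contained in $\{\infty\}$. By \S\ref{standard}, we may therefore identify $\cK$ and $\cK'$, as objects of $\BC$, with $\cK_V$ and $\cK_{V'}$, where $V=V_0\oplus\Q_p^r$ and $V'$ are standard. We write $g$ for the standard actions, and $\rho(g)$ and $\rho'(g)$ for the given ones. Two isomorphisms $g^*\cK\simeq\cK$ differ by an automorphism of $\cK$. So
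$$\rho(g)=a_g\,g\qquad\text{with}\quad a_g\in\Alg(V,V)^\times\ ,$$
and similarly for $\rho'$. In particular each $\rho(g)$ is a continuous operator, although nothing is known about its dependence on $g$.

\begin{lemma}\label{baire} For $0<\eta<1$, the set $\Delta_\eta(\rho)=\{g\in G_K\mid\Vert\rho(g)-g\Vert\leq\eta\}$ is a subgroup of at most countable index, on which $\rho$ acts by isometries.
\end{lemma}

\pr If $g\in\Delta_\eta(\rho)$, then $\rho(g)$ is an isometry, because $g$ is one and $\eta<1$. The ultrametric inequality then shows that $\Delta_\eta(\rho)$ is a subgroup. In the same way, the $a$ with $\Vert a-1\Vert\leq\eta$ form an open subgroup of $\Alg(V,V)^\times$. It has at most countably many cosets, as $\Alg(V,V)$ is separable (prop.~\ref{alg}). If $a_g$ and $a_h$ lie in the same left coset, then
$$\Vert\rho(g^{-1}h)-g^{-1}h\Vert=\Vert g^{-1}(a_g^{-1}a_h-1)h\Vert\leq\eta\ ,$$
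so $g$ and $h$ lie in the same left coset of $\Delta_\eta(\rho)$. \qed\\

The group $\Delta_\eta=\Delta_\eta(\rho)\cap\Delta_\eta(\rho')$ also has at most countable index. By Baire's theorem, its closure is open. The hypothesis of theorem A ensures that $f$ is linear on $\Q_p^r$. Taking $\eta<1/\lambda$, proposition \ref{auto} shows that $f\in\cL(V,V')$.

Now let $0<\eta<1$ be arbitrary. For $g\in\Delta_\eta$, we have
$$gf-fg=(g-\rho'(g))f-f(g-\rho(g))\ ,$$
so $\Vert gf-fg\Vert\leq\eta\Vert f\Vert$. This inequality extends to the closure of $\Delta_\eta$ (\S\ref{conv}), hence $\omega(f)\leq\eta\Vert f\Vert$. Therefore $\omega(f)=0$. By theorem \ref{approx}, and because $\Alg(V,V')$ is closed, $f$ is algebraic. \qed

\subsection{Proof of theorem B}\

Let $\Delta$ be the subgroup generated by $S$. By the ultrametric inequality, $\Vert gf-fg\Vert\leq\delta$ for all $g\in\Delta$.

Choose a finite extension $K'/K$, a standard representation $V_s$ of $G_{K'}$ and an isomorphism $\cK_V\simeq\cK_{V_s}$. By proposition \ref{alg}, the induced map $\iota:V\to V_s$ is a homeomorphism of oscillation $0$. So $\rho(g)=\iota g\iota^{-1}$ satisfies $\Vert\rho(g)-g\Vert<1/\lambda$ on some open subgroup of $G_{K'}$, where $\lambda$ is the constant attached to $V_s$. The intersection of this subgroup with $\Delta$ has open closure. Proposition \ref{auto}, applied to $f\iota^{-1}$, shows that $f\in\cL(V,V')$.

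It follows that $\Vert gf-fg\Vert\leq\delta$ on the closure of $\Delta$, so $\omega(f)\leq\delta$. Theorem \ref{approx} now gives an algebraic $u$ with $\Vert f-u\Vert\leq c\delta$, where $c\geq1$ depends only on $V$ and $V'$.

Assume finally that $\Delta$ is dense in $G_K$. Then $\Vert gu-ug\Vert\leq c\delta$ for all $g\in G_K$. Put $Y=\Alg(V,V')\in\cC(G_K)$. By Tate's theorems, the continuous cohomology of $G_K$ with values in $C$, or in a finite dimensional representation, is finite dimensional. By the long exact sequences, so is $H^1(G_K,Y)$. Thus the coboundary map from $Y$ to the Banach space of continuous cocycles has an image of finite codimension, which is therefore closed. By the open mapping theorem, $u$ is within $c'\delta$ of an element of $Y^{G_K}$, where $c'$ depends only on $V$ and $V'$. \qed

\subsection{Some consequences}

\begin{cor}\label{kernels} Forgetting the topology is an equivalence between $\cC(G_K)$ and the full subcategory of $\Q_p[G_K]$-modules formed by the kernels of the homomorphisms $C^d/U\to C^e/U'$, where $U$ and $U'$ are finite dimensional submodules. The functor $\cF\mapsto\cF(X)$ identifies the effective objects of $\cM(G_K)$ with those kernels which embed in a $B^+_{dR}$-module of finite length with an arbitrary semi-linear action of $G_K$.
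\end{cor}

\pr By theorem A and proposition \ref{alg}, every $\Q_p[G_K]$-linear map between objects of $\cC(G_K)$ is continuous. So the functor is fully faithful, and the kernels in question are in its image. Conversely, let $V\in\cC(G_K)$. By lemma \ref{embed}(ii), $V$ embeds in some $C^d/U$, and the quotient embeds in some $C^e/U'$.

By theorem A, an embedding of $V$ in a semi-linear $B^+_{dR}$-module of finite length comes from a monomorphism from $\cK_V=\cE[1]\oplus\cF$ to a torsion sheaf. There is no non-zero morphism from $\cE[1]$ to a sheaf, so $\cE=0$. The last assertion now follows from (F2). \qed

\begin{cor}\label{normcont} Let $V,V'\in\cC(G_K)$. A linear map $f:V\to V'$ is algebraic if and only if $\Vert gf-fg\Vert\to0$ as $g\to1$. Consequently, for any Banach representation $\Pi$, the continuous equivariant bilinear maps $\Pi\times V\to V'$ correspond to the morphisms $\Pi\to\Alg(V,V')$.
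\end{cor}

\pr The first assertion follows from theorem B and proposition \ref{alg}. A bilinear map as in the second is a continuous equivariant linear map $\Pi\to\cL(V,V')$. Its values have oscillation $0$, because the action on $\Pi$ is continuous. \qed

\begin{cor}\label{modpn} Let $T$ and $T'$ be stable lattices in $V,V'\in\cC(G_K)$. There is $k$ such that, for all $n$, the cokernel of
$$\Hom_{\Z_p[G_K]}(T,T')\lra\Hom_{\Z[G_K]}(T/p^n,T'/p^n)$$
is killed by $p^k$.
\end{cor}

\pr Take $T$ and $T'$ as unit balls, and $k\geq0$ with $p^k\geq c$ in theorem B. Using an orthonormal basis of $V$, lift an equivariant map $\bar f:T/p^n\to T'/p^n$ to a linear map $f:T\to T'$. Then $\delta\leq p^{-n}$ for $S=G_K$, so there is an equivariant $u$ with $\Vert p^kf-p^ku\Vert\leq p^{-n}$. The map $p^ku$ sends $T$ to $T'$ and lifts $p^k\bar f$. \qed

\begin{remk}{\rm One cannot always take $k=0$. The Frobenius of $\O/p$ is additive and equivariant, and it is not the multiplication by an element of $\O$.}
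\end{remk}

\end{document}
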